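\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\prism}{{\boldsymbol{\Delta}}}
\newcommand{\Nyg}{\mathrm{Nyg}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

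\title{A short proof of crystallinity for syntomic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hahn, Levy and Senger showed that the mod $(p^c,v_1^{p^n})$ syntomic cohomology of an animated ring $R$ is a functor of $R/p^{c(n+2)}$. We give a short proof of this theorem, including its prismatic, Nygaard-filtered and stacky forms, and lower the exponent from $c(n+2)$ to $n+c+1$. Their inductions on $n$ and $c$ are replaced by one formula for a nullhomotopy of $p^{n+c+1}$ in the relevant ring stack.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. Crystalline cohomology computes the de Rham cohomology of a smooth $p$-adic formal scheme from its special fiber. Nothing so strong holds for syntomic cohomology. However, Hahn, Levy and Senger \cite{HLS} discovered that it becomes a functor of the reduction modulo some $p^N$ once powers of $p$ and $v_1$ are killed. They named this property \emph{crystallinity}, and it underlies their computations in the algebraic $K$-theory of $\Z/p^n$.

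This note has two aims:
\begin{enumerate}
\item To derive crystallinity for syntomic, Nygaard-filtered and prismatic cohomology from a single calculation with Witt vectors.
\item To show that $N$ may be taken to be $n+c+1$ for cohomology modulo $(p^c,v_1^{p^n})$. This comes out of the same calculation.
\end{enumerate}

\subsection{Crystallinity with an additive exponent}

In the statements below, quotients and vanishing loci are derived. We write $\cI$ for the Hodge--Tate ideal and $F$ for the Frobenius. The classes $a$, $\mu$ and $v_1=a\mu$ are recalled in Section~\ref{sec:stacks}.

\begin{thm}\label{thm:main}
Let $c\geq 1$ and $n\geq 0$, and put $N=n+c+1$. Each of the following functors of a $p$-complete animated ring $R$ factors through the functor $R\mapsto R/p^N$ to animated $\Z/p^N$-algebras:
\begin{enumerate}
\item $\Z/p^c(*)(R)/v_1^{p^n}$, for $n\geq c-1$;
\item $\cN^{\geq *}\prism_R\{*\}/(p^c,v_1^{p^n})$, for $n\geq c-1$;
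\item $\prism_R\{*\}/(p^c,v_1^{p^{n+1}})$, for $n+1\geq c-1$;
\item $\prism_R\{*\}/(p^c,(F^n)^*\cI)$;
\item $\cN^{\geq *}\prism_R\{*\}/(p^c,(a^p\mu)^{p^n})$, for $n\geq c-1$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:lifts}
The classes $v_1$ and $a^p\mu$ are sections of line bundles modulo $p$. Their powers above stand for lifts modulo $p^c$, and the proof applies to any choice of lift. The inequalities serve only to ensure that a lift exists: the $p^{c-1}$-st power of a local lift is well defined modulo $p^c$.
\end{rmk}

\begin{rmk}\label{rmk:recover}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{HLS}, in which the exponent is $c(n+2)$ and the case $c=0$ is trivial. Indeed, a functor of $R/p^N$ is also a functor of $R/p^{N'}$ for every $N'\geq N$, and
\[c(n+2)-(n+c+1)=(c-1)(n+1)\geq 0.\]
This gives parts (1)--(3) of that theorem. Its part (4) concerns the reduction modulo $(p^{kc},(F^{n+1-k})^*\cI)$, where $1\leq k\leq n+1$. Our part (4), with $(kc,n+1-k)$ in place of $(c,n)$, gives the exponent $n+2+k(c-1)\leq c(n+2)$.
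\end{rmk}

We deduce Theorem~\ref{thm:main} from the corresponding statement about stacks. By the same inequalities, it contains \cite[Theorems 1.4 and 4.11]{HLS}.

\begin{thm}\label{thm:stack}
With $c$, $n$ and $N$ as in the corresponding part of Theorem~\ref{thm:main}, each of the following functors of a derived $p$-adic formal scheme $X$ factors through the functor $X\mapsto X_{p^N=0}$ to derived $\Z/p^N$-schemes:
\begin{enumerate}
\item $(X^\Syn)_{p^c=v_1^{p^n}=0}$;
\item $(X^\Nyg)_{p^c=v_1^{p^n}=0}$;
\item $(X^\prism)_{p^c=v_1^{p^{n+1}}=0}$;
\item $(X^\prism)_{p^c=(F^n)^*\cI=0}$;
\item $(X^\Nyg)_{p^c=(a^p\mu)^{p^n}=0}$.
\end{enumerate}
\end{thm}

The proof can be summarized in a few lines. A point of $\Zp^\Nyg$ is a filtered Cartier--Witt divisor $d:M\to W$. What is needed is a natural $x\in M$ with $d(x)=p^N$, which makes $W/M$ a $\Z/p^N$-algebra. Locally there is an $e\in M$ with $d(e)=p-[z]$ for some $z$, and we take
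\[x=p^{N-1}e.\]
On the loci in question $p^{N-1}[z]=0$, so $d(x)=p^N$. The identity $d(e)e'=d(e')e$ leads to the independence of $x$ from $e$. Finally, $x$ descends to the syntomification because $F(p-[z])=p-[z^p]$ has the same shape as $p-[z]$.

\subsection{Comparison with the proof of \cite{HLS}}

The only earlier proof known to us is that of \cite[Sections 2--4]{HLS}. It has three stages.
\begin{itemize}
\item A base case is extracted from Drinfeld's presentation of the locus $p=a^p\mu=0$ as a quotient stack. Its restrictions to the two copies of the prismatization are then identified.
\item An induction on $n$ uses the Verschiebung of admissible $W$-modules and the identity $V(p^n)=p^{n+1}$, with a second compatibility check between the two copies.
\item An induction on $c$ uses a theory of rapidly converging towers in $\infty$-categories. This stage produces the product $c(n+2)$.
\end{itemize}
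None of these stages appears here. We do keep two formal steps from \cite{HLS}: the reduction of Theorem~\ref{thm:stack} to a lifting problem over $\Zp$, and the passage to cohomology by left Kan extension. Their approach in turn builds on \cite[Example 5.15]{BL} and on an idea of Devalapurkar recorded in \cite[Section 6.3]{Petrov}.

The normal form $p-[z]$ is familiar from the Breuil--Kisin cover of $\Zp^\Nyg$ \cite[Remark 5.5.19]{Bhatt}. Our contribution is the observation that $p^{N-1}e$ is canonical. For $c\geq 2$ this improves the exponent in parts (1), (2), (3) and (5). In part (4) only the proof is new, since \cite[Theorem 2.16]{HLS} already yields the exponent $n+c$ when $c\geq 2$.

\subsection{A question}

For $c=1$ the exponent in Theorem~\ref{thm:main}(1) is $n+2$, and Krause and Senger \cite{KS} have shown that this bound is optimal. The best exponent in general is asked for in \cite[Section 1.6]{HLS}. We give only an upper bound.

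\begin{qst}
Is $n+c+1$ the least possible exponent in Theorem~\ref{thm:main}(1) when $c\geq 2$?
\end{qst}

\subsection{Outline}

Section~\ref{sec:null} constructs the element $x$. Section~\ref{sec:crys} glues it over the syntomification and deduces Theorems~\ref{thm:stack} and~\ref{thm:main}. Apart from standard commutative algebra, the results quoted without proof are foundational ones, stated in Sections~\ref{sec:divisors} and~\ref{sec:stacks}.

\section{Crystallinity for filtered Cartier--Witt divisors}\label{sec:null}

In this section $S$ is a discrete ring in which $p$ is nilpotent, and $W$ is the ring scheme of $p$-typical Witt vectors over $S$. We write $W[F]\cong\G_a^\sharp$ for the kernel of Frobenius and $[s]$ for the Teichm\"uller lift of $s$. Exactness refers to the fpqc topology.

\subsection{Background on filtered Cartier--Witt divisors}\label{sec:divisors}

We follow \cite{Drinfeld} and \cite[Chapter 5]{Bhatt}.

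\begin{dfn}
A \emph{Cartier--Witt divisor} over $S$ is a map of $W$-modules $\alpha:I\to W$ that is locally isomorphic to multiplication by a Witt vector $\xi=(\xi_0,\xi_1,\dots)$ with $\xi_0$ nilpotent and $\xi_1$ a unit. Its \emph{Hodge--Tate ideal} is the ideal of $S$ locally generated by $\xi_0$.

A \emph{filtered Cartier--Witt divisor} over $S$ is a map of affine $W$-module schemes $d:M\to W$ that fits into a diagram with exact rows
\[
\begin{tikzcd}
0\ar[r] & L^\sharp\ar[r]\ar[d] & M\ar[r]\ar[d,"d"] & F_*M'\ar[r]\ar[d,"F_*d'"] & 0\\
0\ar[r] & W[F]\ar[r] & W\ar[r,"F"] & F_*W\ar[r] & 0.
\end{tikzcd}
\]
Here $L^\sharp$ is the twist of $W[F]$ by a line bundle $L$, and $d':M'\to W$ is a Cartier--Witt divisor. The diagram is determined by $d$. We write $J(M)\subseteq S$ for the Hodge--Tate ideal of $M'$.
\end{dfn}

\begin{rec}\label{rec:basic}
We use two basic facts.
\begin{enumerate}
\item[(a)] The ring $W$ acts on $W[F]$ through the zeroth component $W\to\G_a$. Every $W$-linear endomorphism of $W[F]$ is multiplication by $[s]$ for a unique $s\in S$ \cite[Lemma 3.12.4]{Drinfeld}, \cite[Proposition 5.2.1]{Bhatt}.
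\item[(b)] A filtered Cartier--Witt divisor is a quasi-ideal, meaning that $d(e)e'=d(e')e$ for all sections $e,e'$ of $M$ \cite[Lemma 3.12.12]{Drinfeld}. This is what makes the cone $W/M$ a ring stack.
\end{enumerate}
\end{rec}

\subsection{A canonical nullhomotopy}

Fix $c\geq 1$ and $n\geq 0$, and let $N=n+c+1$.

\begin{dfn}
A filtered Cartier--Witt divisor $M$ over $S$ has \emph{level $(c,n)$} if $p^c=0$ in $S$ and $J(M)^{p^n}\subseteq pS$. A section $e\in M(S)$ is \emph{normalized} if $d(e)=p-[z]$ for some $z\in S$.
\end{dfn}

Both notions are stable under base change. The main result of this section is the following.

\begin{thm}\label{thm:key}
Let $M$ be a filtered Cartier--Witt divisor of level $(c,n)$ over $S$. There is a unique $x(M)\in M(S)$ such that, for every $S$-algebra $S'$ and every normalized $e\in M(S')$,
\[x(M)=p^{N-1}e\quad\text{in }M(S').\]
It satisfies $d(x(M))=p^N$.
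\end{thm}

By uniqueness, $x(M)$ is compatible with base change and with isomorphisms of $M$. The proof requires two elementary lemmas.

\begin{lem}\label{lem:witt}
Suppose that $p^c=0$ in $S$.
\begin{enumerate}
\item The kernel of $W(S)\to W(S/pS)$ is killed by $p^{c-1}$.
\item If $s\in S$ and $s^{p^r}\in pS$, then $p^{r+c-1}[s]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\F_p$-algebras we have $p\cdot(w_0,w_1,\dots)=(0,w_0^p,w_1^p,\dots)$. Hence, in general, the $i$-th component of $pw$ is $w_{i-1}^p+pQ_i(w)$, where $w_{-1}=0$ and $Q_i$ is an integral polynomial with no constant term. If all components of $w$ lie in $p^jS$ with $j\geq 1$, it follows that all components of $pw$ lie in $p^{j+1}S$. This proves (1). For (2), the image of $p^r[s]$ in $W(S/pS)$ is $V^r[s^{p^r}]=0$, so (1) applies to $p^r[s]$.
\end{proof}

\begin{lem}\label{lem:exist}
Every filtered Cartier--Witt divisor over $S$ has a normalized section over some faithfully flat $S$-algebra.
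\end{lem}

\begin{proof}
After a faithfully flat extension, choose $e_0\in M(S)$ lifting a generator of $M'$, and put $\xi=d(e_0)$. If $w\xi+[z]=p$, then $we_0$ is normalized. So it suffices to solve this equation. For $r\geq 2$, consider the map of affine spaces over $S$
\[\theta_r:W_r\times\A^1\to W_r,\qquad (w,z)\mapsto w\xi+[z],\]
where $W_r$ denotes Witt vectors of length $r$.

We claim that $\theta_r$ is faithfully flat. By the fiberwise criterion for flatness, we may assume that $S$ is a field, necessarily of characteristic $p$. Since $F\xi=(\xi_0^p,\xi_1^p,\dots)$ defines the Cartier--Witt divisor $M'$, we have $\xi=V(\eta)$ with $\eta$ a unit. Thus
\[\theta_r(w,z)=[z]+V(\eta F(w)).\]
The claim follows, because $F:W_r\to W_{r-1}$ is faithfully flat and $(y,z)\mapsto[z]+V(\eta y)$ is an isomorphism $W_{r-1}\times\A^1\cong W_r$.

The scheme of solutions of $w\xi+[z]=p$ is $\varprojlim_r\theta_r^{-1}(p)$. Its coordinate ring is a filtered colimit of faithfully flat $S$-algebras, so it is faithfully flat.
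\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemma~\ref{lem:exist} and faithfully flat descent, it suffices to show that any two normalized sections $e,e'$ over the same $S$-algebra satisfy
\[d(p^{N-1}e)=p^N\qquad\text{and}\qquad p^{N-1}e=p^{N-1}e'.\]
Rename that algebra $S$, and write $d(e)=p-[z]$ and $d(e')=p-[z']$.

The map $d'$ sends the image of $e$ to $F(p-[z])=p-[z^p]$. Hence $p-z^p\in J(M)$, and so $z^{p^{n+1}}\in pS$. Lemma~\ref{lem:witt}(2), applied to $z$ with $r=n+1$ and to $z^p$ with $r=n$, gives
\begin{equation}\label{eq:vanish}
p^{N-1}[z]=0\qquad\text{and}\qquad F(p^{N-2}[z])=p^{N-2}[z^p]=0.
\end{equation}
The same holds for $z'$. The first equation shows that $d(p^{N-1}e)=p^N$.

The identity $d(e)e'=d(e')e$ rearranges to $p(e'-e)=[z]e'-[z']e$. Therefore
\begin{equation}\label{eq:diff}
p^{N-1}(e'-e)=(p^{N-2}[z])\,e'-(p^{N-2}[z'])\,e,
\end{equation}
and both coefficients on the right lie in $W[F]$ by \eqref{eq:vanish}.

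It remains to see how $W[F]$ acts on $e$ and $e'$. Working Zariski locally, identify $L^\sharp$ with $W[F]$, and let $\iota:W[F]\to M$ be the inclusion. Since $W[F]$ annihilates $F_*M'$, it multiplies $M$ into $L^\sharp$. By Recollection~\ref{rec:basic}(a), there are $u,u',t\in S$ such that
\[we=\iota([u]w),\qquad we'=\iota([u']w),\qquad d(\iota(w))=[t]w\]
for all sections $w$ of $W[F]$. Applying $d$ to the first two equations and using the uniqueness in Recollection~\ref{rec:basic}(a), we find $tu=p-z$ and $tu'=p-z'$. Consequently
\[u'z-uz'=p(u'-u),\]
so $[u'z]-[uz']$ vanishes in $W(S/pS)$. As $N-2\geq c-1$, Lemma~\ref{lem:witt}(1) shows that the right side of \eqref{eq:diff} is
\[\iota\bigl(p^{N-2}([u'z]-[uz'])\bigr)=0.\qedhere\]
\end{proof}

\section{Crystallinity for prismatization and syntomification}\label{sec:crys}

\subsection{Background on the three stacks}\label{sec:stacks}

References for this material are \cite{Drinfeld,APC,BL,Bhatt}; for the extension to animated test rings, see \cite[Section 6]{GM}.

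\begin{rec}\label{rec:stacks}
The stacks $\Zp^\prism$ and $\Zp^\Nyg$ classify Cartier--Witt divisors and filtered Cartier--Witt divisors. They carry the ring stacks $\G^\prism=W/I$ and $\G^\Nyg=W/M$. There are two disjoint open immersions $\Zp^\prism\to\Zp^\Nyg$:
\begin{itemize}
\item $j_\HT$ sends $I$ to $M=I$, for which $M'=F^*I$;
\item $j_\dR$ sends $I$ to $M=W\times_{F_*W}F_*I$, for which $M'=I$.
\end{itemize}
Both pull $\G^\Nyg$ back to $\G^\prism$. For $j_\HT$ this is a tautology. For $j_\dR$ the isomorphism is induced by $F:W\to F_*W$ and the projection $M\to F_*I$. Gluing the two open substacks to each other produces $\Zp^\Syn$, with a ring stack $\G^\Syn$.

For $?\in\{\prism,\Nyg,\Syn\}$, the stack $X^?\to\Zp^?$ has fiber $X(\G^?(S))$ over an $S$-point. In particular,
\begin{equation}\label{eq:product}
(X_{p^N=0})^?\simeq X^?\times_{\Zp^?}(\Z/p^N)^?.
\end{equation}
A ring map from $\Z/p^N$ is the same as a nullhomotopy of $p^N$. So the fiber of $(\Z/p^N)^\Nyg$ over a divisor $M$ on a discrete ring $S$ is the \emph{set}
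\begin{equation}\label{eq:fiber}
\{x\in M(S): d(x)=p^N\},
\end{equation}
and similarly for $(\Z/p^N)^\prism$.
\end{rec}

\begin{rec}\label{rec:v1}
Work modulo $p$, with the notation of \cite{HLS}. On $\Zp^\prism$, the section $v_1$ of $\cO\{p-1\}$ is the equation of the Hodge--Tate divisor. Thus $(F^n)^*\cI$ has equation $v_1^{p^n}$.

On $\Zp^\Nyg$, the map $L^\sharp\to W[F]$ corresponds to a map $a:L\to\cO$. The Frobenius of the group scheme $M$ factors through $M'$, and so induces a map $\mu$ from the line bundle underlying $M'$ to $L^{\otimes p}$. By naturality of Frobenius, the Hodge--Tate equation of $M'$ is $a^p\mu$. The section $v_1=a\mu$ restricts to the previous $v_1$ along both $j_\HT$ and $j_\dR$, and descends to $\Zp^\Syn$.
\end{rec}

\begin{rec}\label{rec:chart}
Let $A$ be the $(p,ut)$-adic completion of $\Zp[u,t]$, and put $z=p-ut$. This is the completed Rees algebra of the Breuil--Kisin prism $(\Zp[[z]],(p-z))$. There is a flat cover $\Spf A\to\Zp^\Nyg$ on which $d'$ is multiplication by $p-[z^p]$. See \cite[Remark 5.5.19]{Bhatt}, or the account in \cite[Section 3]{Pham}.
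\end{rec}

\begin{rec}\label{rec:compare}
For a $p$-completed polynomial algebra $P$ over $\Zp$, there are natural equivalences
\begin{gather*}
\prism_P\{i\}\simeq R\Gamma(P^\prism,\cO\{i\}),\qquad
\cN^{\geq i}\prism_P\{i\}\simeq R\Gamma(P^\Nyg,\cO\{i\}),\\
\Zp(i)(P)\simeq R\Gamma(P^\Syn,\cO\{i\}),
\end{gather*}
and likewise after twisting by Frobenius pullbacks of $\cI$ or shifting the Nygaard index. See \cite[Corollaries 8.13 and 8.17]{BL} and \cite[Theorem 5.5.10, Corollary 5.5.11 and Remark 5.5.18]{Bhatt}.

The derived theories are left Kan extended from such $P$, up to a completion that the reductions in Theorem~\ref{thm:main} do not see. So those five functors preserve sifted colimits. See \cite[Sections 4.4 and 5.5]{APC} and \cite[Theorem 5.1]{AMMN}.
\end{rec}

\subsection{Proving crystallinity}

Let $Z\to\Zp^?$ be one of the five loci obtained by taking $X=\Spf\Zp$ in Theorem~\ref{thm:stack}.

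\begin{thm}\label{thm:lift}
The map $Z\to\Zp^?$ lifts to a map $\sigma:Z\to(\Z/p^N)^?$.
\end{thm}

\begin{proof}
We first check that $Z$ is a classical stack. The ring $A$ of Recollection~\ref{rec:chart} is $p$-torsion-free. On $A/p$, the section $a^p\mu$ is a unit multiple of the nonzerodivisor $(ut)^p$. Modulo $p$, the second equation of $Z$ divides a power of $a^p\mu$, so it forms a regular sequence with $p^c$. This covers all five cases, because $\Zp^\prism$ is open in $\Zp^\Nyg$ and $\Zp^\Nyg\to\Zp^\Syn$ is an \'etale cover. It therefore suffices to define $\sigma$ naturally on points over discrete rings $S$.

In cases (2) and (5), such a point is a filtered Cartier--Witt divisor $M$ for which $p^c=0$ in $S$ and $(a^p\mu)^{p^n}=0$ over $S/pS$. Since $a^p\mu$ generates $J(M)$ modulo $p$, the divisor $M$ has level $(c,n)$.

In cases (3) and (4), it is a Cartier--Witt divisor $I$ for which $p^c=0$ in $S$ and $v_1^{p^{n+1}}=0$ over $S/pS$. Take $M=j_\HT(I)=I$. Then $M'=F^*I$, so $v_1^p$ generates $J(M)$ modulo $p$, and again $M$ has level $(c,n)$.

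In these four cases, the element $x(M)$ of Theorem~\ref{thm:key} lies in the set \eqref{eq:fiber} and is natural. This defines $\sigma$.

In case (1), the stack $Z$ is obtained from the locus of case (2) by gluing its two open substacks. As the fibers \eqref{eq:fiber} are sets, we need only check that the two restrictions of $\sigma$ are equal. Let $\alpha:I\to W$ be a point of the open part of $Z$, so that both $I=j_\HT(I)$ and $M=j_\dR(I)$ have level $(c,n)$. By Recollection~\ref{rec:stacks}, we must show that the projection $M\to F_*I$ sends $x(M)$ to $x(I)$. This is a local question, so by Lemma~\ref{lem:exist} we may choose $e\in M(S)$ with $d(e)=p-[z]$. Its image $\bar e\in I(S)$ satisfies
\[\alpha(\bar e)=F(p-[z])=p-[z^p].\]
Thus $\bar e$ is normalized too, and $x(M)=p^{N-1}e$ maps to $p^{N-1}\bar e=x(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
For a derived $\Z/p^N$-scheme $Y$, use $\sigma$ to define
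\[\Phi(Y)=Y^?\times_{(\Z/p^N)^?}Z.\]
By \eqref{eq:product}, we have $\Phi(X_{p^N=0})\simeq X^?\times_{\Zp^?}Z$, naturally in $X$. The right side is the stack in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be one of the five functors, and let $\Phi$ be as in the preceding proof. For a finitely generated polynomial $\Z/p^N$-algebra $B$, put
\[G(B)=R\Gamma(\Phi(\Spec B),\cO\{*\}).\]
Extend $G$ to all animated $\Z/p^N$-algebras so that it preserves sifted colimits. If $P$ is the $p$-completion of a finitely generated polynomial ring, then Recollection~\ref{rec:compare} and the Koszul resolution of $\cO_Z$ give
\[H(P)\simeq R\Gamma(P^?\times_{\Zp^?}Z,\cO\{*\})\simeq G(P/p^N),\]
naturally in $P$. Precomposed with $p$-completion, both $H$ and $R\mapsto G(R/p^N)$ are functors on animated rings that preserve sifted colimits. They agree on finitely generated polynomial rings, so they are equivalent.
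\end{proof}

\end{document}
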